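\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage[hyperfootnotes=false]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tX}{\tilde{\mathbf{X}}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
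\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title[Generic well-posedness of reflected RDEs]{Generic well-posedness of rough differential equations with reflecting barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Multidimensional reflected rough differential equations can have infinitely many solutions. We show that this is exceptional. For every $\alpha$-H\"older rough path, with jumps allowed if $\alpha>1/3$, and every $\beta<2\alpha$, solutions are unique and Lipschitz stable for almost every $\beta$-H\"older barrier, simultaneously for all vector fields and initial values. The exceptional barriers have infinite codimension, whereas for $\beta>2\alpha$ uniqueness can fail on an open set of barriers. For a fixed barrier, Brownian noise transversal to the boundary restores well-posedness for every signal with $\alpha>1/4$, and the exponent $1/4$ is sharp. For fractional Brownian motion with Hurst index $H\in(1/3,1/2]$, we also prove uniqueness for driftless equations with analytic or H\"ormander vector fields, which may degenerate at the boundary.
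\end{abstract}

\maketitle

\section{Introduction}

Diffusions which are kept inside a domain by a minimal push at the boundary were introduced by Skorokhod~\cite{Skorokhod}, and were constructed in general domains in \cite{Tanaka,LS,Saisho}. In these works, uniqueness for multidimensional equations comes from applying It\^o's formula to the distance between two solutions. The argument is therefore tied to semimartingales, and does not give continuity of the solution as a function of the driving path.

Without reflection, the theory of rough paths~\cite{Lyons} removes both limitations. With reflection, it has done so only in part. For signals of finite $p$-variation with $p<2$, equations in an orthant are well-posed, see \cite{FS,ALP}. For $p\in[2,3)$, existence was proved by Aida~\cite{Aida15,Aida16} for continuous signals, and by Allan, Liu and Pr\"omel~\cite{ALP} for signals and barriers with jumps. Uniqueness in this range is known in dimension one \cite{DGHT,RTT,ALP} and for triangular systems \cite{ALP}. In dimension two, Gassiat~\cite{Gassiat} found a linear equation with infinitely many solutions, and asked for finer properties of the data which would restore uniqueness.

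The purpose of this paper is to show that the multidimensional theory is well-posed for generic data, whatever the signal and the vector fields. As in \cite{ALP}, we consider the reflected rough differential equation (reflected RDE)
\begin{equation}\label{eq:intro}
  \d Y_t=f(Y_t)\dd\X_t+\d K_t,\qquad Y_t\geq L_t,\qquad t\in[0,T],
\end{equation}
in $\R^n$, where $K$ is the minimal non-decreasing process keeping $Y$ above the barrier $L$. The signal $\X$ is either a c\`adl\`ag $p$-rough path with $p\in[2,3)$, or a continuous weakly geometric $p$-rough path with any $p\geq2$. We put $\alpha=1/p$ and measure regularity by a clock for which $\X$ is $\alpha$-H\"older.

Our main result, Theorem~\ref{thm:barrier}, is deterministic. For every $\beta<2\alpha$ we construct a finite-dimensional space $\cE$ of $\beta$-H\"older functions with the following property. Given any $\X$ and any $L$, for Lebesgue-almost every $w\in\cE$ the equation with barrier $L+w$ has a unique solution for all $f$ and all initial values, and this solution satisfies a Lipschitz stability estimate. The exceptional set can be given arbitrarily large codimension. In particular, the one-dimensional uniqueness theorem of \cite{ALP} holds in every dimension for a prevalent set of barriers, in the sense of \cite{HSY}. If $\beta<\alpha$, the exceptional set does not depend on $\X$ either. For such barriers the solution map is defined and locally Lipschitz on the whole space of $\alpha$-H\"older rough paths, as it is without reflection.

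One may instead keep the barrier, for instance $L=0$, and perturb the signal (Theorem~\ref{thm:signal}). The perturbation can be much smoother than $\X$. It can also be random, and this shows that
\begin{equation}\label{eq:RSDE}
  \d Y_t=b(Y_t)\dd t+f(Y_t)\dd\X_t+\sigma(Y_t)\circ\d W_t+\d K_t
\end{equation}
is almost surely well-posed for every $\alpha$-H\"older signal with $\alpha>1/4$, provided the Brownian noise is transversal to the boundary. Equations of this mixed type arise in robust filtering, and have been studied without reflection in \cite{DOR,FHL}.

Both thresholds are sharp (Theorem~\ref{thm:sharp}). For $\beta>2\alpha$ there is a signal for which uniqueness fails on an open set of $\beta$-H\"older barriers, and for $\alpha<1/4$ uniqueness for \eqref{eq:RSDE} can fail almost surely. We do not settle the borderline case $\beta=2\alpha$.

In the last part we remove the transversality condition when all components of the signal carry fractional Brownian noise with Hurst index $H\in(1/3,1/2]$. We prove uniqueness in smooth domains, with oblique reflection, for vector fields satisfying H\"ormander's condition, and also for arbitrary analytic vector fields in analytic domains (Theorem~\ref{thm:degenerate}). Gassiat's equation is analytic, so its drift is essential.

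The obstacle identified in \cite{Aida15,DGHT,ALP} is that the Skorokhod map is not Lipschitz in the norms of controlled paths. We estimate the difference of two reflectors in a norm built from the contact set of just one solution, which succeeds if this set has box dimension below $2\alpha$. To bound the dimension, we show that generically the local maxima of $L^i-a\cdot X$ have no near-ties of high multiplicity, for any vector $a$. Along the way we obtain existence for every $p$, which to our knowledge is new for $p\geq3$.

Several ideas come from elsewhere. Prevalence was brought into regularization by noise by Galeati and Gubinelli~\cite{GG}, for equations with irregular drift; see \cite{GM} for reflected equations with irregular drift and additive fractional noise. The dimensions of record sets, and of sets on which fractional Brownian motion is monotone, were determined in \cite{ABMP,BCSW}. The space $\cE$ is modelled on Assouad's embedding \cite{Assouad}, and our counterexample uses the hyperbolic mechanism of \cite{Gassiat}.

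\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:existence} contains the basic estimates and the existence result. Stability for solutions with a thin contact set is proved in Section~\ref{sec:stability}, and generic well-posedness in Section~\ref{sec:generic}. The counterexamples are given in Section~\ref{sec:sharp}, and degenerate vector fields are treated in Section~\ref{sec:degenerate}.

\subsection{Basic notation}

Finite-dimensional spaces carry the $l^1$-norm $|\cdot|$, inequalities between vectors are componentwise, and $[x]^+=x\vee0$. For a c\`adl\`ag path $g$ we write $g_{s,t}=g_t-g_s$ and $\Delta g_t=g_t-g_{t-}$, with $g_{0-}=g_0$. Its total variation on $[s,t]$ is $\|g\|_{1,[s,t]}$, and $\|g\|_{1,[s,t)}=\sup_{u<t}\|g\|_{1,[s,u]}$. The total variation of a measure $\mu$ is $\|\mu\|$. The space of c\`adl\`ag paths of finite $q$-variation is $D^q$, and $C^m_b$ consists of the functions with bounded continuous derivatives of orders $0,\dots,m$. The symbol $\lesssim$ hides a multiplicative constant.

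A \emph{clock} is a strictly increasing c\`adl\`ag function $\tau\colon[0,T]\to[0,1)$. A path $g$ is \emph{$\alpha$-H\"older} if $\|g\|_\alpha:=\sup_{s<t}|g_{s,t}|/\tau_{s,t}^\alpha<\infty$. A dyadic interval $Q=[h2^{-j},(h+1)2^{-j})\subset[0,1)$ has \emph{generation} $j$, length $|Q|=2^{-j}$ and \emph{cell} $I_Q:=\tau^{-1}(Q)$. A non-empty cell has the form $[c,c')$ or $[c,T]$. We write $[c,c')$ in both cases, reading $g_{c'-}$ as $g_T$ in the second. For $F\subset[0,T]$, let $N_j(F)$ be the number of cells of generation $j$ which meet $F$.

A subset of an $N$-dimensional vector space has \emph{codimension at least $k$} if its Hausdorff dimension is at most $N-k$. For $k\geq1$ such a set is Lebesgue-null.

\section{Reflected RDEs -- Existence}\label{sec:existence}

\subsection{Rough paths and forced equations}

Let $\alpha=1/p\in(0,1/2]$, and let $f\colon\R^n\to\R^{n\times d}$ belong to $C_b^{\lfloor p\rfloor+1}$. We write $\|f\|$ for the corresponding norm and $f^i$ for the $i$-th row. Sections~\ref{sec:existence}--\ref{sec:generic} apply to both of the following settings.
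\begin{enumerate}
  \item[(J)] $p\in[2,3)$, rough paths and barriers are c\`adl\`ag, and integrals are forward integrals, as in \cite{FZ,ALP}. The Gubinelli derivative of a solution $Y$ is $f(Y)$.
  \item[(C)] $p\geq2$ is arbitrary, rough paths are weakly geometric, as in \cite{FV}, and the clock and all paths are continuous.
\end{enumerate}
A rough path $\X=(\X^{(1)},\dots,\X^{(\lfloor p\rfloor)})$ with $\X^{(1)}_{s,t}=X_{s,t}$ is called a \emph{lift} of $X\colon[0,T]\to\R^d$. We set
\begin{equation*}
  \|\X;\tX\|_\alpha:=\max_l\,\sup_{s<t}\frac{|\X^{(l)}_{s,t}-\tX^{(l)}_{s,t}|}{\tau_{s,t}^{l\alpha}},\qquad \|\X\|_\alpha:=\|\X;0\|_\alpha,
\end{equation*}
and consider rough paths with $\|\X\|_\alpha<\infty$. Every $p$-rough path has this property for some clock. Indeed, if $\omega$ is its $p$-variation control, one can take a small multiple of $t+\omega(0,t+)$.

For a path $k$ of bounded variation with $k_0=0$, consider the forced equation
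\begin{equation}\label{eq:forced}
  Y=Z+k,\qquad Z_t=y+\int_0^tf(Y_s)\dd\X_s.
\end{equation}
This is the RDE driven by the canonical joint lift of $\X$ and $k$. We use the following standard result; see \cite[Section~3]{FZ} for (J), and \cite[Section~9.4 and Theorem~10.26]{FV} for (C).

\begin{theorem}\label{thm:lyons}
  Equation \eqref{eq:forced} has a unique solution. Let $Y$ and $\tY$ be solutions driven by $(\X,k)$ and $(\tX,\tk)$. If $\|f\|$, the $p$-variation norms of $\X,\tX$ on $[s,t]$, and $\|k\|_{1,[s,t]}$, $\|\tk\|_{1,[s,t]}$ are at most $M$, then
  \begin{equation*}
    \sup_{[s,t]}|Y-\tY|\leq C_M\big(|Y_s-\tY_s|+\|\X;\tX\|_{p\text{-}\mathrm{var},[s,t]}+\|k-\tk\|_{1,[s,t]}\big),
  \end{equation*}
  where the second term is the inhomogeneous $p$-variation distance.
\end{theorem}

Rescaling gives a small factor in these estimates for the integral part $Z$.

\begin{lemma}\label{lem:local}
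  Suppose that $\|f\|$, $\|\X\|_\alpha$, $\|\tX\|_\alpha$, $\|k\|_{1,[s,t)}$ and $\|\tk\|_{1,[s,t)}$ are at most $M$. Then, with a constant depending only on $M$, $\alpha$ and the dimensions,
  \begin{align}
    |Z_{s,t}|&\leq C\tau_{s,t}^\alpha,\label{eq:loc0}\\
    |Z_{s,t}-f(Y_s)X_{s,t}|&\leq C\tau_{s,t}^\alpha\big(\tau_{s,t}^\alpha+\|k\|_{1,[s,t)}\big),\label{eq:loc1}\\
    |Z_{s,t}-\tZ_{s,t}|&\leq C\tau_{s,t}^\alpha\big(|Y_s-\tY_s|+\|\X;\tX\|_\alpha+\|k-\tk\|_{1,[s,t)}\big).\label{eq:loc2}
  \end{align}
\end{lemma}

\begin{proof}
  Since $Z_t$ does not depend on $\Delta k_t$, we may remove the jumps of $k$ and $\tk$ at $t$. Let $\lambda=\tau_{s,t}^\alpha$ and $\hat\X^{(l)}=\lambda^{-l}\X^{(l)}$. On $[s,t]$ the $p$-variation of $\hat\X$ is bounded in terms of $M$, and its distance to the same dilation of $\tX$ is $\lesssim\|\X;\tX\|_\alpha$. Fix $\chi\in C_b^\infty$ with $\chi(z)=z$ on $[0,1]$, and consider on $[s,t]$ the system
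  \begin{equation*}
    \d Y=\chi(z)f(Y)\dd\hat\X+\d k,\qquad\d V=f(Y)\dd\hat\X,\qquad\d z=0.
  \end{equation*}
  Started from $(Y_s,0,\lambda)$, it reproduces $Y$, and $Z_{s,t}=\lambda V_t$. Theorem~\ref{thm:lyons} for this system gives \eqref{eq:loc2}. Started from $(Y_s,0,0)$ with zero forcing, it gives $V_t=\lambda^{-1}f(Y_s)X_{s,t}$. Comparing these two solutions yields \eqref{eq:loc1}, and \eqref{eq:loc0} follows.
\end{proof}

The next lemma says that moving forcing around inside a small cell has little effect.

\begin{lemma}\label{lem:atom}
  Let $Y,\tY$ solve \eqref{eq:forced} with the same $y$ and $\X$, and with forcing terms of total variation at most $M$. If $\nu=\d k-\d\tk$ is concentrated on a cell $I_Q$ and $\nu(I_Q)=0$, then $\|Z-\tZ\|_\infty\leq C|Q|^\alpha\|\nu\|$.
\end{lemma}

\begin{proof}
  Let $I_Q=[c,c')$. We have $Z=\tZ$ on $[0,c]$ and $|Y_c-\tY_c|\leq\|\nu\|$, so \eqref{eq:loc2} gives the bound on $I_Q$. Moreover, $k=\tk$ at $c'-$ and at all later times. Letting $s\uparrow c'$ in \eqref{eq:loc2} gives $|Z_t-\tZ_t|\lesssim|Z_{c'-}-\tZ_{c'-}|$ for $t\geq c'$.
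\end{proof}

For an $\R^n$-valued measure $\mu$ with variation measure $|\mu|$, define its \emph{average} on $I_Q$ by
\begin{equation}\label{eq:average}
  \mu_Q:=\frac{\mu(I_Q)}{|\mu|(I_Q)}\,|\mu|\big|_{I_Q},
\end{equation}
with $0/0=0$. It has the same mass as $\mu|_{I_Q}$, satisfies $\|\mu_Q\|=|\mu(I_Q)|$, and has no atoms if $\mu$ has none.

\subsection{Existence result}

Let $L$ be a barrier and $y\geq L_0$. A pair $(Y,K)$ is a \emph{solution} of \eqref{eq:intro} if $Y=Z+K$ solves \eqref{eq:forced} with $k=K$ and, for every $i$,
\begin{enumerate}[(a)]
  \item $Y^i\geq L^i$,
  \item $K^i$ is non-decreasing, and $\d K^i$ is concentrated on the \emph{contact set} $F^i:=\{t:Y^i_t=L^i_t\}$.
\end{enumerate}
These conditions are equivalent to Skorokhod's formula
\begin{equation}\label{eq:skorokhod}
  K^i_t=\sup_{s\leq t}\,[L^i_s-Z^i_s]^+,
\end{equation}
see e.g.~\cite[Theorem~2.6 and Remark~2.7]{BKR}.

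\begin{theorem}\label{thm:existence}
  For every $y\geq L_0$, equation \eqref{eq:intro} has a solution. Every solution satisfies $|K_T|\leq C$, where $C$ depends only on $\alpha$, the dimensions, and a bound for $\|f\|$, $\|\X\|_\alpha$ and $\|L\|_\infty$.
\end{theorem}

\begin{proof}
  \textit{Step~1: A priori bound.} We use only that $K$ is non-decreasing and that
  \begin{equation}\label{eq:Kinc}
    K^i_{s,t}\leq\sup_{u\in[s,t]}|(Z^i-L^i)_{s,u}|.
  \end{equation}
  Cut $[s,t]$ at the successive times at which $|K|$ has increased by at least $1$. This gives at most $1+|K_{s,t}|$ pieces, and \eqref{eq:loc0} holds on each with a constant $C_1$ independent of $K$. Hence
  \begin{equation*}
    |K_{s,t}|\leq nC_1\tau_{s,t}^\alpha(1+|K_{s,t}|)+2n\|L\|_\infty.
  \end{equation*}
  Choose $j$ with $nC_12^{-j\alpha}\leq1/2$. Within each cell of generation $j$, the function $|K|$ increases by at most $1+4n\|L\|_\infty$. Its jumps at the left endpoints are at most $n(C_1+2\|L\|_\infty)$. Summing over the cells gives $|K_T|\leq C$.

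  \textit{Step~2: Fixed point.} Let $M_0>C$, write $Z(k)$ for the path $Z$ in \eqref{eq:forced}, and put
  \begin{equation*}
    \Phi(k)^i_t:=M_0\wedge\sup_{s\leq t}\,[L^i_s-Z(k)^i_s]^+.
  \end{equation*}
  By \eqref{eq:loc0}, for a suitable $C_2$ the map $\Phi$ preserves the set of non-decreasing paths with $k_0=0$, $k^i_T\leq M_0$ and $k^i_{s,t}\leq C_2\tau_{s,t}^\alpha+\sup_{u\in[s,t]}|L_{s,u}|$ for all $i$ and $s<t$. This set is convex and closed in the supremum norm. It is also compact, since $[0,T]$ can be cut into finitely many half-open intervals on which the last bound is as small as we like.

  To see that $\Phi$ is continuous, take $k,\tk$ in this set and let $\mu=\d k-\d\tk$. Replace $\mu$ by its average on the cells of generation $j$, one cell at a time. By Lemma~\ref{lem:atom} this changes $Z(k)$ by $\lesssim2^{-j\alpha}$ in total. The averaged measure has variation at most $2^{j+1}\|k-\tk\|_\infty$. Thus \eqref{eq:loc2} gives
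  \begin{equation*}
    \|Z(k)-Z(\tk)\|_\infty\lesssim2^{-j\alpha}+2^j\|k-\tk\|_\infty\qquad\text{for every }j.
  \end{equation*}
  Schauder's theorem now provides a fixed point $K$. It satisfies \eqref{eq:Kinc}, so $|K_T|<M_0$ and \eqref{eq:skorokhod} holds.
\end{proof}

\section{Reflected RDEs -- Stability for thin contact sets}\label{sec:stability}

We now prove a stability estimate of weak--strong type. Only one of the two solutions is subject to an assumption.

\begin{theorem}\label{thm:stability}
  Let $(Y,K)$ and $(\tY,\tK)$ be solutions of \eqref{eq:intro} with data $(y,\X,L)$ and $(\tilde y,\tX,\tL)$, and let $\|f\|$, $\|\X\|_\alpha$, $\|\tX\|_\alpha$, $\|L\|_\infty$, $\|\tL\|_\infty\leq M$. Suppose that $\d K$ is concentrated on a set $F$ with
  \begin{equation}\label{eq:thin}
    N_j(F)\leq M2^{j\theta}\quad\text{for all }j,\qquad\text{where }\theta<2\alpha.
  \end{equation}
  Then
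  \begin{equation}\label{eq:stability}
    \|Y-\tY\|_\infty+\|K-\tK\|_\infty\leq C\big(|y-\tilde y|+\|\X;\tX\|_\alpha+|L_0-\tL_0|+\|L-\tL\|_\alpha\big),
  \end{equation}
  where $C$ depends only on $M$, $\theta$, $\alpha$ and the dimensions. In particular, $(Y,K)$ is the only solution with data $(y,\X,L)$.
\end{theorem}

Throughout this section we write
\begin{equation*}
  U=Z-\tZ,\qquad D=K-\tK,\qquad\mu=\d D,\qquad G=U-(L-\tL),\qquad E=G+D.
\end{equation*}
For $I=[c,c')$ let $g(I):=\sup_{t\in I}|G_t-G_{c-}|$. We first record an estimate for the Skorokhod map which telescopes along partitions.

\begin{lemma}\label{lem:skorokhod}
  For $I=[c,c')$ we have
  \begin{equation*}
    |E_{c'-}|+|\mu(I)|\leq|E_{c-}|+3n\,g(I)\qquad\text{and}\qquad\sup_{t\in I}|D_t-D_{c-}|\leq|E_{c-}|+n\,g(I).
  \end{equation*}
\end{lemma}

\begin{proof}
  We argue for one component. Let $x=(Y-L)_{c-}$ and $m=\sup_{t\in I}(L-Z)_{c-,t}$, and define $\tilde x,\tilde m$ in the same way. Then $E_{c-}=x-\tilde x$ and $|m-\tilde m|\leq g(I)$. By \eqref{eq:skorokhod}, $\mu(I)=[m-x]^+-[\tilde m-\tilde x]^+$. The number $\mu':=[m-x]^+-[m-\tilde x]^+$ lies between $0$ and $-E_{c-}$, so that
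  \begin{equation*}
    |E_{c-}+\mu'|+|\mu'|=|E_{c-}|,\qquad|\mu(I)-\mu'|\leq g(I).
  \end{equation*}
  Since $E_{c'-}=E_{c-}+\mu(I)+G_{c-,c'-}$, the first inequality follows. The second is obtained by replacing $I$ with $[c,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
  By Theorem~\ref{thm:existence}, $|K_T|$ and $|\tK_T|$ are bounded in terms of $M$. Let $\epsilon$ be the sum of the last three terms in the bracket in \eqref{eq:stability}. Fix a generation $j_*$, to be chosen at the end, and a dyadic interval $R$ of this generation with non-empty cell $I_R=[a,a')$. Constants will not depend on $j_*$. Put
  \begin{equation*}
    \delta_0:=\epsilon+|U_{a-}|+|D_{a-}|,\qquad\delta:=\delta_0+\sup_{I_R}\big(|U|+|D|\big).
  \end{equation*}
  It suffices to prove $\delta\lesssim\delta_0$, since we can then iterate over the at most $2^{j_*}$ cells.

  Let $\cT$ be the tree which contains $R$ and, recursively, both halves of every member whose cell meets $F$. On the cell of a leaf $Q$ we have $\mu=-\d\tK$, and therefore $\|\mu|_{I_Q}\|=|\mu(I_Q)|$. For $Q\in\cT$ define
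  \begin{equation*}
    S_Q:=\sum_{Q'\in\cT,\ Q'\subset Q}|Q'|^\alpha|\mu(I_{Q'})|,\qquad S:=S_R.
  \end{equation*}
  Each generation $j$ contributes at most $2^{-j\alpha}\|\mu\|$, so $S$ is finite.

  \textit{Step~1: The rough integrals.} We claim that, for $Q\in\cT$ with $I_Q=[c,c')$,
  \begin{equation}\label{eq:Uosc}
    \sup_{t\in I_Q}|U_t-U_c|\lesssim|Q|^\alpha\delta+S_Q.
  \end{equation}
  Recall \eqref{eq:average}. For $Q'\in\cT$ set
  \begin{equation*}
    \nu_{Q'}:=\begin{cases}\mu_{Q'_0}+\mu_{Q'_1}-\mu_{Q'}&\text{if $Q'$ has children $Q'_0,Q'_1$},\\ \mu|_{I_{Q'}}-\mu_{Q'}&\text{if $Q'$ is a leaf}.\end{cases}
  \end{equation*}
  This measure is concentrated on $I_{Q'}$ and has mass zero. Its variation is at most $2|\mu(I_{Q'_0})|+2|\mu(I_{Q'_1})|$ in the first case and $2|\mu(I_{Q'})|$ in the second. Hence $\sum_{Q'\subset Q}|Q'|^\alpha\|\nu_{Q'}\|\lesssim S_Q$.

  Start from $\mu_Q$ and add the measures $\nu_{Q'}$, $Q'\subset Q$, one at a time in order of generation. On each cell of some finite partition of $I_Q$, a partial sum equals either $\mu$ or its average, so its variation is at most $\|\mu\|$. The cells generate the Borel $\sigma$-field, so by the martingale convergence theorem the partial sums converge to $\mu|_{I_Q}$ in total variation.

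  Let $Y^\circ=Z^\circ+K^\circ$ solve \eqref{eq:forced} with data $y$ and $\X$, where $\d K^\circ=\d\tK+\mu_Q$ on $I_Q$ and $\d K^\circ=\d K$ elsewhere. Applying Lemma~\ref{lem:atom} at each addition, and \eqref{eq:loc2} to pass to the limit, we obtain $\|Z-Z^\circ\|_\infty\lesssim S_Q$. Furthermore $Z^\circ_c=Z_c$ and $\|\mu_Q\|\leq2\delta$, so $|Y^\circ_c-\tY_c|\lesssim\delta$. Thus \eqref{eq:loc2} gives $|Z^\circ_{c,t}-\tZ_{c,t}|\lesssim|Q|^\alpha\delta$ for $t\in I_Q$. This proves \eqref{eq:Uosc}.

  Letting $s\uparrow c$ in \eqref{eq:loc2}, we also find $|\Delta G_c|\lesssim(\Delta\tau_c)^\alpha(\epsilon+|U_{c-}|+|D_{c-}|)$. Consequently,
  \begin{equation}\label{eq:gQ}
    g(I_Q)\lesssim|Q|^\alpha\delta+S_Q+\begin{cases}\delta_0&\text{if }c=a,\\(\Delta\tau_c)^\alpha\delta&\text{if }c>a.\end{cases}
  \end{equation}

  \textit{Step~2: The reflectors.} For $j\geq j_*$, let $\cP_j$ be the partition of $R$ into the members of $\cT$ of generation $j$ and the leaves of earlier generations. We apply Lemma~\ref{lem:skorokhod} to its non-empty cells from left to right, and insert \eqref{eq:gQ}.

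  If $c>a$ is the left endpoint of such a cell, then $(\tau_{c-},\tau_c)$ is covered by the members of $\cP_j$ from the previous one with a non-empty cell up to the present one. Each member is used at most twice in this way, so $\sum_c(\Delta\tau_c)^\alpha\leq2\sum_{Q\in\cP_j}|Q|^\alpha$. Since also $\sum_{Q\in\cP_j}S_Q\leq S$, we get
  \begin{equation*}
    \sum_{Q\in\cP_j}|\mu(I_Q)|\lesssim\delta_0+S+\delta\sum_{Q\in\cP_j}|Q|^\alpha.
  \end{equation*}
  Multiply by $2^{-j\alpha}$ and sum over $j\geq j_*$. The left-hand side then dominates $S$. An interval $Q$ can belong to $\cP_j$ only if $2^{-j}\leq|Q|$, and so
  \begin{equation}\label{eq:S}
    S\lesssim\eta(\delta+S),\qquad\text{where}\quad\eta:=2^{-j_*\alpha}+\sum_{Q\in\cT}|Q|^{2\alpha}.
  \end{equation}

  \textit{Step~3: Conclusion.} By \eqref{eq:thin}, $\eta\lesssim2^{-j_*\alpha}+\sum_{j\geq j_*}2^{j(\theta-2\alpha)}$, which tends to zero as $j_*\to\infty$. The second inequality of Lemma~\ref{lem:skorokhod} and \eqref{eq:gQ} with $Q=R$ give
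  \begin{equation*}
    \delta\lesssim\delta_0+g(I_R)\lesssim\delta_0+\eta\delta+S.
  \end{equation*}
  For $j_*$ large, \eqref{eq:S} yields $S\lesssim\eta\delta$, and hence $\delta\lesssim\delta_0$.
\end{proof}

\section{Reflected RDEs -- Generic well-posedness}\label{sec:generic}

\subsection{Main results}

Given $f$, $\X$ and $L$, we call \eqref{eq:intro} \emph{well-posed} if, for every $y\geq L_0$, it has exactly one solution, and this solution satisfies \eqref{eq:stability} against every solution with other data $(\tilde y,\tX,\tL)$. The constant may depend on $(f,y,\X,L)$ and on a bound for $\|\tX\|_\alpha$ and $\|\tL\|_\infty$.

\begin{theorem}\label{thm:barrier}
  Let $0<\beta<2\alpha$ and $k\geq1$. There is a finite-dimensional space $\cE\subset C^\beta([0,1];\R^n)$, depending only on $\alpha,\beta,k,d$ and $n$, with the following property. For every clock $\tau$, every $\alpha$-H\"older path $X$ and every barrier $\ell$, there is a set $\cN\subset\cE$ of codimension at least $k$ such that, for $w\in\cE\setminus\cN$, equation \eqref{eq:intro} with barrier
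  \begin{equation*}
    L=\ell+w\circ\tau
  \end{equation*}
  is well-posed for every $\alpha$-H\"older lift $\X$ of $X$ and every $f\in C_b^{\lfloor p\rfloor+1}$.

  If $\beta<\alpha$, then $\cN$ can be chosen independently of $X$, and for $w\notin\cN$ the map $(y,\X)\mapsto(Y,K)$ is Lipschitz on bounded sets of $\alpha$-H\"older rough paths.
\end{theorem}

Recall from \cite{HSY} that a subset of a Banach space is \emph{prevalent} if it contains a Borel set, all of whose translates have full measure for some compactly supported probability measure.

\begin{corollary}\label{cor:prevalent}
  Let $\X$ be any c\`adl\`ag $p$-rough path with $p\in[2,3)$, and let $q>p/2$. In every dimension $n$, for a prevalent set of barriers $L\in D^q([0,T];\R^n)$, equation \eqref{eq:intro} has a unique solution for all $f\in C^3_b$ and all $y\geq L_0$.
\end{corollary}

For a fixed barrier, let $\partial_i$ be the closure of the set of $z\in\R^n$ such that $z\geq L_t$ and $z^i=L^i_t$ for some $t$. If $L=0$, this is the $i$-th face of the orthant.

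\begin{theorem}\label{thm:signal}
  Let $\alpha<\beta<2\alpha$ and $k,e\geq1$. There is a finite-dimensional space $\cE\subset C^\beta([0,1];\R^e)$ with the following property. For every clock $\tau$, every $\alpha$-H\"older path $x$ in $\R^d$ and every barrier $L$, there is a set $\cN\subset\cE$ of codimension at least $k$ such that, for $w\in\cE\setminus\cN$ and $A\in\R^{d\times e}$, equation \eqref{eq:intro} is well-posed for every $\alpha$-H\"older lift $\X$ of
  \begin{equation*}
    X=x+A\,w\circ\tau
  \end{equation*}
  and every $f\in C_b^{\lfloor p\rfloor+1}$ with $f^i(z)A\neq0$ for all $i$ and $z\in\partial_i$.

  The conclusions of this theorem and of Theorem~\ref{thm:barrier} also hold for almost every sample path $w$ of a fractional Brownian motion with Hurst index $\beta$.
\end{theorem}

For $p<3$ we can take $\beta\in(1-\alpha,2\alpha)$, so that $w\circ\tau$ is coupled to a given rough path by Young integration. In this case, Theorem~\ref{thm:signal} shows that $\d Y=f(Y)\dd\X+\d(w\circ\tau)+\d K$ is well-posed for almost every $w$, with no condition on $f$ beyond smoothness. Taking $\beta=1/2$ instead gives the following result.

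\begin{corollary}\label{cor:brownian}
  In setting {\rm(C)}, let $\tau_t=t$ and $\alpha\in(1/4,1/2)$. Let $X$ be a deterministic $\alpha$-H\"older path, $L$ a barrier and $W$ a Brownian motion. Almost surely, \eqref{eq:RSDE} is well-posed for every $\alpha$-H\"older lift of $(t,X,W)$ and all $b,f,\sigma\in C_b^{\lfloor p\rfloor+1}$ with $\sigma^i\neq0$ on $\partial_i$ for all $i$.
\end{corollary}

\begin{remark}
  For a geometric rough path $\X$ with $\alpha>1/3$, there is a canonical adapted joint lift with $W$. It is $\alpha'$-H\"older for $\alpha'<\alpha$ and depends continuously on $\X$ in probability, see \cite[Section~2]{DOR}. Theorem~\ref{thm:stability}, applied on $[0,t]$, shows that the solution of \eqref{eq:RSDE} is then adapted. It also shows that the solution converges uniformly in probability along any approximation of $\X$ in the $\alpha$-H\"older rough path metric, in particular along smooth ones.
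\end{remark}

\subsection{Counting contact times}

The following condition rules out near-ties of high multiplicity between local maxima.

\begin{definition}\label{def:separated}
  A family $\cG$ of bounded real functions on $[0,T]$ is \emph{$\theta$-separated} if there are integers $m$, $r$ and $j_0\geq r$, with $m+2<2^{r\theta}$, such that the following holds for all $j\geq j_0$ and $g\in\cG$. The suprema of $g$ over $m$ distinct non-empty cells of generation $j$, contained in one cell of generation $j-r$, never all lie in an interval of length $2^{-j\theta}$.
\end{definition}

\begin{lemma}\label{lem:count}
  Let $\cG$ be $\theta$-separated and $j_0\leq j_1\leq j_2$. Let $\kappa$ be non-decreasing on an interval containing a set $F$, with total increase $\bar\kappa$. Suppose that, whenever $j_1+r\leq j\leq j_2$ and $s<t$ are points of $F$ in one cell of generation $j-r$ with $\kappa_{s,t}\leq\frac142^{-j\theta}$, there are $g\in\cG$ and $u\in\R$ such that
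  \begin{equation}\label{eq:flat}
    g\leq u+\tfrac122^{-j\theta}\ \text{ on }[s,t],\qquad g\geq u-\tfrac122^{-j\theta}\ \text{ on }F\cap[s,t].
  \end{equation}
  Then $N_{j_2}(F)\leq C\big(2^{(j_2-j_1)\theta}N_{j_1}(F)+\bar\kappa\,2^{j_2\theta}\big)$, where $C$ depends only on $m$, $r$ and $\theta$.
\end{lemma}

\begin{proof}
  Inside each cell of generation $j-r$, group the cells of generation $j$ which meet $F$ into consecutive blocks of $m+2$, leaving fewer than $m+2$ over. In a block, choose $s\in F$ in the first cell and $t\in F$ in the last. The $m$ middle cells lie in $[s,t]$ and meet $F$, so \eqref{eq:flat} would contradict separation. Hence $\kappa_{s,t}>\frac142^{-j\theta}$. The intervals $[s,t]$ of different blocks are disjoint, so
  \begin{equation*}
    N_j(F)\leq(m+2)\big(N_{j-r}(F)+4\bar\kappa\,2^{j\theta}\big).
  \end{equation*}
  We conclude by iterating, using $m+2<2^{r\theta}$, and $N_j\leq2^rN_{j_1}$ for $j<j_1+r$.
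\end{proof}

\begin{proposition}\label{prop:thin}
  Let $(Y,K)$ solve \eqref{eq:intro}. Suppose that one of the following holds.
  \begin{enumerate}[(i)]
    \item $\theta<2\alpha$, and $\{L^i-f^i(Y_s)X:s\in F^i\}$ is $\theta$-separated for every $i$.
    \item $\theta<\alpha$, and $\{L^i\}$ is $\theta$-separated for every $i$.
  \end{enumerate}
  Then $N_j(F^i)\leq C2^{j\theta}$ for all $i$ and $j$. Apart from $\alpha$, $\theta$ and the dimensions, $C$ depends only on $m,r,j_0$ and on a bound for $\|f\|$, $\|\X\|_\alpha$ and $\|L\|_\infty$.
\end{proposition}

\begin{proof}
  We verify the hypothesis of Lemma~\ref{lem:count} for $F=F^i$, $\kappa=|K|$ and $j_1$ large. Let $s<t$ be as in that lemma. In case (i) let $g=L^i-f^i(Y_s)X$. Since $Y^i_s=L^i_s$, for $v\in[s,t]$ we have
  \begin{equation*}
    Y^i_v-L^i_v=g_s-g_v+K^i_{s,v}+\big(Z^i_{s,v}-f^i(Y_s)X_{s,v}\big).
  \end{equation*}
  By \eqref{eq:loc1} the last term is $\lesssim2^{-(j-r)\alpha}(2^{-(j-r)\alpha}+2^{-j\theta})$, and so it is at most $\frac142^{-j\theta}$ in absolute value for large $j$. The left-hand side is non-negative and vanishes on $F^i$. This gives \eqref{eq:flat} with $u=g_s$. In case (ii) take $g=L^i$, and use \eqref{eq:loc0} in place of \eqref{eq:loc1}.
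\end{proof}

\subsection{Separation is generic}

Let $\ell\colon[0,T]\to\R$ and $x\colon[0,T]\to\R^d$ be arbitrary bounded functions. We say that a continuous $w\colon[0,1]\to\R^e$ is \emph{$\theta$-good} for $(\tau,\ell,x)$ if, for every $M\in\N$, the family
\begin{equation*}
  \big\{\ell+a\cdot x+b\cdot(w\circ\tau)\ :\ |a|\leq M,\ M^{-1}\leq|b|\leq M\big\}
\end{equation*}
is $\theta$-separated.

\begin{proposition}\label{prop:generic}
  Let $0<\beta<\theta<1$ and $k\geq1$.
  \begin{enumerate}[(i)]
    \item There is a finite-dimensional space $\cE\subset C^\beta([0,1];\R^e)$, depending only on $\beta,\theta,k,d$ and $e$, such that for every $(\tau,\ell,x)$ the elements of $\cE$ which are not $\theta$-good form a set of codimension at least $k$.
    \item For every $(\tau,\ell,x)$, an $e$-dimensional fractional Brownian motion with Hurst index $\beta$ is almost surely $\theta$-good.
  \end{enumerate}
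\end{proposition}

\begin{proof}
  \textit{Step~1: Reduction to a small ball estimate.} Choose an integer $s$ with
  \begin{equation}\label{eq:s}
    s(\theta-\beta)\geq d+e+1+k.
  \end{equation}
  Put $m=2s+1$, and choose $r$ with $m+2<2^{r\theta}$. It suffices to treat a fixed $M$ and a bounded set of functions $w$. Let $B_j$ be the set of those $w$ for which the condition in Definition~\ref{def:separated} fails at generation $j$.

  Among $m$ distinct dyadic intervals one can find $s+1$ which are pairwise non-adjacent, say $Q_0,\dots,Q_s$. For $g=\ell+a\cdot x+b\cdot(w\circ\tau)$ let
  \begin{equation*}
    \Psi_l:=\sup_{I_{Q_l}}g-\sup_{I_{Q_0}}g,\qquad l=1,\dots,s.
  \end{equation*}
  These quantities are Lipschitz in $(a,b,w)$, with the supremum norm on $w$. Therefore, if $w$ is within distance $O(2^{-j})$ of $B_j$, then
  \begin{equation}\label{eq:tie}
    \max_l|\Psi_l|\leq C2^{-j\theta}
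  \end{equation}
  for some $(a,b)$ in a fixed $2^{-j}$-net of the parameter set, and some pairwise non-adjacent $Q_0,\dots,Q_s$ with non-empty cells inside a dyadic interval $R$ of generation $j-r$. There are $\lesssim2^{j(d+e+1)}$ such choices. We shall show that, for each of them, \eqref{eq:tie} has measure $\lesssim2^{-js(\theta-\beta)}$.

  Fix one choice, and a component $\iota$ with $|b_\iota|\geq1/(eM)$. Let $\Lambda$ be the piecewise linear function which equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$. If $Q_l$ has left endpoint $h_l2^{-j}$, then $\Lambda_l:=\Lambda(2^j\cdot-h_l)$ equals $1$ on $Q_l$ and $0$ on the other chosen intervals.

  \textit{Step~2: The space $\cE$.} Let $P=2^{r+1}$, and let $P'$ be so large that
  \begin{equation}\label{eq:Pprime}
    \frac1{2^{P'\beta}-1}+\frac{2^r}{2^{P'(1-\beta)}-1}\leq\frac1{2s}.
  \end{equation}
  For residues $j'$ modulo $P'$ and $h'$ modulo $P$, define
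  \begin{equation*}
    w_{j',h'}:=\sum_{i\geq0,\ i\equiv j'}2^{-i\beta}\sum_{h\equiv h'}\Lambda(2^i\cdot-h).
  \end{equation*}
  The inner sum takes values in $[0,1]$ and has Lipschitz constant $2^i$, so $w_{j',h'}$ is $\beta$-H\"older. Let $\cE$ consist of the functions whose components are linear combinations of the $w_{j',h'}$. We parametrize it linearly by the coefficients $c\in\R^N$, where $N=ePP'$. It is enough to bound the codimension in $\R^N$.

  The residues of $h_1,\dots,h_s$ modulo $P$ are distinct. On $R$ we have $w_{j,h_l}=2^{-j\beta}\Lambda_l+\zeta_l$, where $\zeta_l$ collects the generations $i\neq j$. We bound the terms with $i>j$ by their supremum, and those with $i<j$ by their Lipschitz constant. By \eqref{eq:Pprime}, the oscillation of $\zeta_l$ on $R$ is at most $2^{-j\beta}/(2s)$.

  Now vary only the coefficients $c_1,\dots,c_s$ of $w_{j,h_1},\dots,w_{j,h_s}$ in the component $\iota$. For two choices $c$ and $c'$,
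  \begin{equation*}
    \big|\Psi_l(c)-\Psi_l(c')-b_\iota2^{-j\beta}(c_l-c'_l)\big|\leq\tfrac12|b_\iota|2^{-j\beta}\max_{l'}|c_{l'}-c'_{l'}|.
  \end{equation*}
  Taking $l$ with $|c_l-c_l'|$ maximal, we see that \eqref{eq:tie} confines $(c_1,\dots,c_s)$ to a set of diameter $\lesssim2^{-j(\theta-\beta)}$. Fubini's theorem gives the required bound.

  By \eqref{eq:s}, the $2^{-j}$-neighbourhood of $B_j$ thus has volume $\lesssim2^{-jk}$. Hence $B_j$ is covered by $\lesssim2^{j(N-k)}$ cubes of side $2^{-j}$, and $\limsup_jB_j$ has Hausdorff dimension at most $N-k$. This proves (i).

  \textit{Step~3: Gaussian noise.} Let $w$ be a fractional Brownian motion, defined on all of $\R$. By its spectral representation, $e_l:=\Lambda_l-\Lambda_l(0)$ lies in the Cameron--Martin space of $w^\iota$, with
  \begin{equation*}
    \|e_l\|^2=C_\beta\int_\R|\hat\Lambda_l(\xi)|^2|\xi|^{1+2\beta}\dd\xi=C'_\beta2^{2j\beta}.
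  \end{equation*}
  The integral converges because $|\hat\Lambda(\xi)|\lesssim1\wedge\xi^{-2}$. Write $w^\iota=\sum_{l=1}^sc_le_l+w'$, where the Gaussian vector $c$ is independent of $w'$ and has as covariance the inverse of the Gram matrix of the $e_l$. By Hadamard's inequality, the density of $c$ is $\lesssim2^{js\beta}$.

  Given $w'$ and the other components of $w$, the variable $\Psi_l$ equals $b_\iota c_l$ plus a constant. So \eqref{eq:tie} has probability $\lesssim2^{-js(\theta-\beta)}$, and (ii) follows from \eqref{eq:s} and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:barrier} and~\ref{thm:signal}]
  Fix $\theta\in(\beta,2\alpha)$. Solutions exist by Theorem~\ref{thm:existence}. By Theorem~\ref{thm:stability}, it suffices to verify the hypothesis of Proposition~\ref{prop:thin}.

  For Theorem~\ref{thm:barrier}, let $\cN$ be the set of $w$ which fail to be $\theta$-good for $(\tau,\ell^i,X)$ for some $i$. We have $L^i-f^i(Y_s)X=\ell^i+a\cdot X+w^i\circ\tau$ with $a=-f^i(Y_s)$ bounded. So (i) holds for $w\notin\cN$. If $\beta<\alpha$, choose $\theta\in(\beta,\alpha)$ and use $(\tau,\ell^i,0)$ instead. Then (ii) holds, and all constants depend on $\X$ only through a bound for $\|\X\|_\alpha$.

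  For Theorem~\ref{thm:signal}, use $(\tau,L^i,x)$, with $a=-f^i(Y_s)$ and $b=aA$. The points $Y_s$, $s\in F^i$, lie in a compact subset of $\partial_i$, so $|b|$ is bounded away from zero and (i) holds.

  In both cases Proposition~\ref{prop:generic} gives the assertions about $\cN$ and about fractional Brownian motion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prevalent}]
  Choose a clock for which $\X$ is $1/p$-H\"older, and let $\beta=1/q<\theta<2/p$. Consider the set of $L\in D^q$ such that $\{L^i-a\cdot X:|a|\leq M\}$ is $\theta$-separated for all $i$ and $M$. It is Borel, because for fixed $m,r,j$ and $M$ the occurrence of a near-tie is a closed condition. Uniqueness holds on it, as in the proof above. Finally, $w\circ\tau\in D^q$ for $w\in\cE$. By Proposition~\ref{prop:generic}, every translate of our set has full measure for the image under $w\mapsto w\circ\tau$ of the uniform distribution on the unit ball of $\cE$.
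\end{proof}

The same proof gives prevalence in the space of $\beta$-H\"older barriers for $\beta<2\alpha$, in both settings.

\section{Reflected RDEs -- Non-uniqueness beyond the threshold}\label{sec:sharp}

In this section we work in setting (C), with $T=1/2$, $\tau_t=t$ and $n=3$. The rough signal is scalar.

\begin{theorem}\label{thm:sharp}
  \begin{enumerate}[(i)]
    \item Let $2\alpha<\beta<1$. There are an $\alpha$-H\"older path $X$, a vector field $f\in C_b^\infty$ and a non-empty open set of barriers in $C^\beta([0,T];\R^3)$, for each of which \eqref{eq:intro} has two solutions with the same initial value.
    \item Let $\alpha<1/4$. There are an $\alpha$-H\"older path $X$, a constant barrier and $f,\sigma\in C_b^\infty$, with $\sigma^i\neq0$ on $\partial_i$ for all $i$, such that \eqref{eq:RSDE} with $b=0$ almost surely has two solutions with the same initial value.
  \end{enumerate}
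\end{theorem}

Both assertions come from the following system. Given scalar paths $\xi$ and $\ell$ vanishing at $0$, we look for a continuous non-decreasing $k$, with $k_0=0$, such that
\begin{equation}\label{eq:model}
  u_t=-\int_0^t\xi_s\dd k_s,\qquad k_t+u_t\xi_t\geq\ell_t,\qquad\int(k+u\xi-\ell)\dd k=0.
\end{equation}
If $u>0$, contact tends to occur where $\xi<0$, and this increases $u$ further.

\begin{lemma}\label{lem:model}
  Let $0<\beta<1$, $\gamma\geq\beta$ and $\alpha(1+\gamma/\beta)<\beta$. There is an $\alpha$-H\"older path $\xi$, with $\xi_0=0$ and $|\xi|\leq1/2$, with the following property. If $\ell$ is $\beta$-H\"older, $\ell_0=0$ and $\max_{[0,t]}\ell\geq t^\gamma$ for all small $t$, then on some interval $[0,t_0]$ the system \eqref{eq:model} has one solution with $u>0$ on $(0,t_0]$ and another with $u<0$ on $(0,t_0]$.
\end{lemma}

\begin{proof}
  Choose $q\geq2$ so large that $\nu:=\alpha q\gamma/\beta+\gamma<q(\beta-\alpha)$, and let
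  \begin{equation*}
    h(t)=\tfrac12t^{\alpha q},\qquad\xi_t=h(t)\sin(t^{1-q}).
  \end{equation*}
  This path is $\alpha$-H\"older. Indeed, one can use $|\xi_{s,t}|\leq t^{\alpha q}$ if $t-s\geq t^q$, and $|\xi'|\lesssim t^{\alpha q-q}$ on $[s,t]$ otherwise.

  \textit{Step~1: A modified system.} Let $v=(-\xi)\vee(h/2)$, so that $0\leq v\leq1/2$, and consider
  \begin{equation}\label{eq:modified}
    u_t=\int_0^tv_s\dd k_s,\qquad k_t=\max_{s\leq t}\,(\ell_s-u_s\xi_s).
  \end{equation}
  Given a non-decreasing $k$, the right-hand side $k'$ of the second equation satisfies $k'_T\leq\|\ell\|_\infty+k_T/4$ and $\|k'\|_\alpha\leq\|\ell\|_\alpha+\|k\|_\alpha/4+k_T\|\xi\|_\alpha$. It depends continuously on $k$ in the supremum norm, because $v$ is continuous. Thus \eqref{eq:modified} has a solution by Schauder's theorem.

  Since $|u\xi|\leq k/4$, the function $k_t$ is comparable to $\max_{[0,t]}\ell$. Hence $t^\gamma\lesssim k_t\lesssim t^\beta$ for small $t$. For $t'=ct^{\gamma/\beta}$ with $c$ small we have $k_{t'}\leq k_t/2$, and therefore
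  \begin{equation*}
    u_t\geq\tfrac14h(t')k_t\gtrsim t^\nu.
  \end{equation*}

  \textit{Step~2: The modification is inactive.} Let $t>0$ be small with $k_t+u_t\xi_t=\ell_t$. Choose $s\leq t$ with $t-s\lesssim t^q$ and $\xi_s=-h(s)$. Subtracting $k_s+u_s\xi_s\geq\ell_s$, we obtain
  \begin{equation*}
    k_{s,t}+u_{s,t}\xi_t+u_s\big(\xi_t+h(s)\big)\leq\ell_{s,t}\lesssim t^{q\beta}.
  \end{equation*}
  The sum of the first two terms is non-negative. So $\xi_t+h(s)\leq Ct^{q\beta-\nu}=o(h(t))$. Since $h(s)/h(t)\to1$, it follows that $-\xi_t\geq h(t)/2$ for small $t$. Thus $v=-\xi$ on the support of $\d k$ near $0$, and $(k,u)$ solves \eqref{eq:model} there. For the second solution, apply the same argument to $-\xi$ and change the sign of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Let $X=\operatorname{artanh}\xi$. Choose $f,\sigma\in C_b^\infty$ such that, for $|z|\leq2$,
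  \begin{equation*}
    f(z)=(z^2-z^1\tanh z^3,\ z^1-z^2\tanh z^3,\ 1),\qquad\sigma(z)=(1,\tanh z^3,0),
  \end{equation*}
  where superscripts denote components. We also require $\sigma^1\equiv1$, and $\sigma^2=\sigma^3=1$ for $|z|\geq3$. Let $(k,u)$ solve \eqref{eq:model}, let $|y^1|<1$, and let $W$ be a scalar path with $W_0=0$. Put
  \begin{equation*}
    \pi=y^1+k+W,\qquad Y=(\pi+u\xi,\ \pi\xi+u,\ X),\qquad K^1=\int_0^\cdot(1-\xi^2)\dd k.
  \end{equation*}
  We have $\d\xi=(1-\xi^2)\dd X$, $Y^2-\xi Y^1=(1-\xi^2)u$ and $Y^1-\xi Y^2=(1-\xi^2)\pi$. Hence, for any weakly geometric lift of $(X,W)$, the chain rule gives, for small times,
  \begin{equation*}
    \d Y=f(Y)\dd X+\sigma(Y)\dd W+(\d K^1,0,0),\qquad Y^1\geq y^1+W+\ell,
  \end{equation*}
  and $K^1$ increases only when equality holds. The two solutions from Lemma~\ref{lem:model} give different paths $Y$. Each of them extends to $[0,T]$ by Theorem~\ref{thm:existence}.

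  For (i), take $W=0$ and $\gamma>\beta$ close to $\beta$. The open set consists of the barriers with $|L^1_0|<1$, $L^2_0<0$, $L^3_0<0$ and $\|L^1-t^\beta\|_\beta<1/2$. We use $y^1=L^1_0$ and $\ell=L^1-L^1_0$, which satisfies $\ell_t\geq t^\beta/2$.

  For (ii), take $L=(0,-3,-3)$, $y^1=0$ and $\ell=-W$, with $\beta<1/2<\gamma$ both close to $1/2$. Almost surely $\ell$ is $\beta$-H\"older. Since $\mathbb P(\max_{[0,t]}\ell\leq(2t)^\gamma)\lesssim t^{\gamma-1/2}$, the Borel--Cantelli lemma along dyadic times gives $\max_{[0,t]}\ell\geq t^\gamma$ for small $t$. After increasing $\alpha$ slightly we may assume $1/\alpha\notin\N$, and then lifts of $(X,W)$ exist by \cite{LV}.
\end{proof}

\begin{remark}
  The noise in (ii) is transversal to the boundary, but not uniformly elliptic. We do not know whether the exponent $1/4$ can be lowered for uniformly elliptic noise.
\end{remark}

\section{Reflected RDEs -- Degenerate vector fields}\label{sec:degenerate}

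Theorem~\ref{thm:signal} requires the perturbation to move the solution across the boundary to first order. We now drop this requirement. We work in setting (C), with $\tau_t=t$ and $T<1$.

Let $\cO=\{\rho>0\}\subset\R^n$, where $\rho$ is smooth and $\nabla\rho\neq0$ on $\partial\cO$. Let $V_1,\dots,V_d$ and $\mathsf n$ be smooth vector fields, with $\mathsf n\rho>0$ on $\partial\cO$. We consider
\begin{equation}\label{eq:domain}
  \d Y=\sum_{i=1}^dV_i(Y)\dd\X^i+\mathsf n(Y)\dd K,\qquad Y\in\overline\cO,
\end{equation}
where $K$ is scalar, continuous and non-decreasing, with $K_0=0$, and increases only when $Y\in\partial\cO$. For a word $w=i_1\cdots i_l$ write $V_w=V_{i_1}\cdots V_{i_l}$ and $|w|=l$. Our assumption is the following.
\begin{enumerate}
  \item[(H)] For each $z\in\partial\cO$, either $V_w\rho(z)\neq0$ for some word $w$, or $\rho,V_1,\dots,V_d$ are real-analytic near $z$.
\end{enumerate}
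The first alternative holds if the Lie algebra generated by the $V_i$ spans $\R^n$ at $z$.

\begin{theorem}\label{thm:degenerate}
  Let $H\in(1/3,1/2]$ and $X=x+W$, where $x$ is a deterministic $H$-H\"older path and $W$ is a $d$-dimensional fractional Brownian motion with Hurst index $H$. Almost surely, for every lift $\X$ of $X$ which is $\alpha$-H\"older for all $\alpha<H$, all $\rho$, $V_i$ and $\mathsf n$ satisfying {\rm(H)}, and every initial point, \eqref{eq:domain} has at most one solution. If $\cO$ is bounded, it has exactly one.
\end{theorem}

For $x=0$ this applies to the canonical lift of $W$ from \cite{CQ}. In the proof we determine, at each scale, which order dominates the Taylor expansion of $\rho(Y)$. If it is the first order, Lemma~\ref{lem:count} applies. If it is a higher order, then some projection of $X$ must stay close to a fixed level. Passing in this way from one order to the next is reminiscent of the use of Norris' lemma in H\"ormander's theorem, cf.~\cite{BH}. The second case is handled by a standard occupation estimate.

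\begin{lemma}\label{lem:occupation}
  Almost surely, for every $\epsilon\in(0,H/2)$ there is a constant $C$ such that the following holds for all $j\leq j'$, all dyadic intervals $Q$ of generation $j$, all unit vectors $b$ and all $u\in\R$:
  \begin{equation*}
    N_{j'}\big(\{t\in I_Q:|b\cdot X_t-u|\leq2^{-j'(H-\epsilon)}\}\big)\leq C\,2^{(j'-j)(1-H)+3\epsilon j'}.
  \end{equation*}
\end{lemma}

\begin{proof}
  It suffices to treat countably many $\epsilon$, at the price of proving the bound with $3\epsilon$ replaced by $5\epsilon/2$. Since $X$ is $(H-\epsilon)$-H\"older, for large $j'$ it is enough to bound the number $N$ of points $t\in2^{-j'}\mathbb Z\cap I_Q$ with $|b\cdot X_t-u|\leq2^{-j'(H-2\epsilon)}$, for $(b,u)$ in a $2^{-j'}$-net with $|u|\leq j'$.

  Given the past up to time $s$, the variable $b\cdot X_t$ is Gaussian with variance $\gtrsim(t-s)^{2H}$, by the Mandelbrot--Van Ness representation \cite{MVN}. Successive conditioning therefore gives, for every $m$,
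  \begin{equation*}
    \mathbb E[N^m]\leq C_m\Big(1+2^{2\epsilon j'}\sum_{l\leq2^{j'-j}}l^{-H}\Big)^m\leq C'_m\big(2^{(j'-j)(1-H)+2\epsilon j'}\big)^m.
  \end{equation*}
  Thus $N>2^{(j'-j)(1-H)+5\epsilon j'/2}$ has probability $\lesssim2^{-\epsilon mj'/2}$. There are $\lesssim2^{(d+3)j'}$ choices of $(Q,b,u)$. We take $m$ large and apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
  Fix a sample path for which Lemma~\ref{lem:occupation} holds, and for which $\{b\cdot X:|b|=1\}$ is $\theta$-separated for all rational $\theta\in(H,1)$. By Proposition~\ref{prop:generic}, almost every path has these properties.

  \textit{Step~1: Localization.} Near a boundary point, choose coordinates in which $\mathsf n$ is the first basis vector $e_1$ and $\cO=\{y^1>0\}$. After cutting off the vector fields, \eqref{eq:domain} becomes \eqref{eq:intro} with $L^1=0$ and the other barriers out of reach. Theorem~\ref{thm:existence} gives local solutions. By \eqref{eq:loc0} and \eqref{eq:Kinc} their H\"older norms are bounded uniformly in the starting point and time. If $\cO$ is bounded, finitely many charts suffice, and local solutions can be concatenated to a global one.

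  For uniqueness, suppose that two solutions agree up to $t_0<T$, and let $z=Y_{t_0}$. We show that they agree slightly longer. This is clear if $z\in\cO$. If $z\in\partial\cO$, then by Theorem~\ref{thm:stability} it suffices to find one solution from $z$ which satisfies \eqref{eq:thin} on a short interval $[t_0,t_1]$, for some $\alpha<H$.

  Suppose first that all $V_w\rho(z)$ vanish, so that the data are analytic near $z$. By expanding in time, we see that the common zero set of $\rho$ and all $V_w\rho$ is locally invariant under the flow of each field $\sum_ic_iV_i$. Approximating $\X$ by piecewise linear paths, we find that the unreflected solution from $z$ stays in $\partial\cO$ for a short time. It solves \eqref{eq:domain} with constant $K$, and we can take $F=\emptyset$.

  In the remaining case we use the chart above and replace $\rho$ by $y^1$. By Leibniz' rule, we still have $V_w\rho(z)\neq0$ for some $w$. Let $(Y,K)$ be any solution, and put $n_l(t):=\max_{|w|=l}|V_w\rho(Y_t)|$. There are $k$ and $t_1>t_0$ such that
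  \begin{equation}\label{eq:type}
    \max_{1\leq l\leq k}n_l(t)\geq c>0\qquad\text{for }t\in[t_0,t_1].
  \end{equation}
  Let $F$ be the contact set in $[t_0,t_1]$.

  \textit{Step~2: Regular scales.} Since $H>1/3$, we can choose a large integer $J$, and then a small $\epsilon>0$, such that $\alpha:=H-\epsilon>1/3$ and
  \begin{equation}\label{eq:exponents}
    \theta':=1-H+\frac{2k^2}J+3\epsilon J<2\alpha,\qquad2\epsilon J<\alpha.
  \end{equation}
  Fix a rational $\theta\in(H,H+\epsilon)$. Let $h$ be a large integer and $q=2^{-h\alpha}$. Constants below do not depend on $h$. For $j\in\{0,h,\dots,(J-1)h\}$ and $1\leq l\leq k$, put
  \begin{equation*}
    A_l(t,j):=n_l(t)\,2^{-j\alpha l}.
  \end{equation*}
  We call $t$ \emph{regular of degree $l$} at generation $j$ if $j\geq2h$ and $A_{l'}(t,j)\leq q^2A_l(t,j)$ for all $l'\neq l$.

  For fixed $t$, a ratio of two non-zero terms $A_l,A_{l'}$ changes monotonically, by a factor of at least $1/q$, from one of these generations to the next. It therefore lies in $(q^2,q^{-2})$ at most four times. Hence each $t$ fails to be regular at no more than $2+2k(k-1)\leq2k^2$ of the generations.

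  \textit{Step~3: Counting at a regular scale.} Let $Q$ have generation $j$, and let $F'$ be the set of $t\in F\cap I_Q$ which are regular of degree $l$ at generation $j$. We claim that
  \begin{equation}\label{eq:step}
    N_{j+h}(F')\lesssim2^{h(1-H+3\epsilon J)}.
  \end{equation}
  Choose $s\in F'$ in the leftmost cell of generation $j+h$ which meets $F'$. We need only count times $t\geq s$, and below $t$ ranges over $I_Q\cap[s,t_1]$. Write $\lambda=2^{-j\alpha}\leq q^2$ and $A=A_l(s,j)$. By \eqref{eq:type}, $A\gtrsim\lambda^k$, and so $\lambda^{k+1}\lesssim q^2A$.

  Let $\varphi$ be the unreflected solution started from $Y_s$ at time $s$. By \eqref{eq:loc2},
  \begin{equation}\label{eq:free}
    |Y_t-\varphi_t-K_{s,t}e_1|\lesssim\lambda K_{s,t}.
  \end{equation}
  Taylor's formula for RDEs \cite[Corollary~10.15]{FV} gives, for $0\leq|w|<k$,
  \begin{equation}\label{eq:taylor}
    V_w\rho(\varphi_t)=V_w\rho(Y_s)+\sum_iV_iV_w\rho(Y_s)X^i_{s,t}+\lambda^{-|w|}\,O\Big(\lambda^{k+1}+\sum_{l'=|w|+2}^kA_{l'}(s,j)\Big).
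  \end{equation}
  Since $\rho(Y_s)=0$, the case of the empty word shows that $|\rho(\varphi_t)|\lesssim A$. By \eqref{eq:Kinc} and \eqref{eq:free} we get $K_{s,t}\lesssim A+\lambda K_{s,t}$. Hence $K_{s,t}\lesssim A$ for large $h$.

  \textit{Degree one.} Let $b=(V_i\rho(Y_s))_i$, so that $|b|$ is comparable to $A/\lambda$. Put $g=-b\cdot X/|b|$ and $\kappa=K/|b|$. Then $\kappa_{s,t}\lesssim\lambda$, and by \eqref{eq:free} and \eqref{eq:taylor},
  \begin{equation*}
    \rho(Y_t)/|b|=g_s-g_t+\kappa_{s,t}+O(q^2\lambda).
  \end{equation*}
  By the second inequality in \eqref{eq:exponents}, the error term is at most $\frac142^{-(j+h)\theta}$ for large $h$. The left-hand side is non-negative and vanishes on $F'$. So the hypothesis of Lemma~\ref{lem:count} holds with $j_1=j$ and $j_2=j+h$; for an interval starting at $s'$ one takes $u=g_s+\kappa_{s,s'}$. We obtain
  \begin{equation*}
    N_{j+h}(F')\lesssim2^{h\theta}+\lambda2^{(j+h)\theta}\lesssim2^{h(H+2\epsilon J)}.
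  \end{equation*}
  This implies \eqref{eq:step}, since $H\leq1-H$.

  \textit{Degree $l\geq2$.} Choose a word $w$ of length $l-1$ such that $b=(V_iV_w\rho(Y_s))_i$ satisfies $|b|\geq n_l(s)$. We have $|Y_t-\varphi_t|\lesssim A=\lambda^ln_l(s)\leq q^2\lambda n_l(s)$. Therefore \eqref{eq:taylor} gives
  \begin{equation*}
    V_w\rho(Y_t)=V_w\rho(Y_s)+b\cdot X_{s,t}+O\big(q^2\lambda n_l(s)\big).
  \end{equation*}
  Moreover $n_l(t)\lesssim n_l(s)$. For $l<k$ this follows from \eqref{eq:taylor} for words of length $l$, and for $l=k$ from $n_k(s)=A\lambda^{-k}\gtrsim1$. For $t\in F'$, including $t=s$, regularity gives
  \begin{equation*}
    |V_w\rho(Y_t)|\leq n_{l-1}(t)\leq q^2\lambda n_l(t)\lesssim q^2\lambda n_l(s).
  \end{equation*}
  Hence $|b\cdot X_{s,t}|/|b|\leq Cq^2\lambda\leq2^{-(j+h)\alpha}$ for such $t$ and large $h$. Now \eqref{eq:step} follows from Lemma~\ref{lem:occupation}.

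  \textit{Step~4: Conclusion.} Split $F$ into at most $2^J$ classes, according to the set of generations at which a time is regular. Consider the number of cells met by one class, as we pass from generation $j$ to $j+h$. If the class is regular at $j$, this number grows by a factor $\lesssim2^{h(1-H+3\epsilon J)}$, by \eqref{eq:step}. Otherwise it grows by a factor of at most $2^h$, and this happens at most $2k^2$ times. Thus $N_{Jh}(F)\lesssim2^{Jh\theta'}$ for all large $h$. Since $N_j(F)$ is non-decreasing in $j$ and $\theta'<2\alpha$, condition \eqref{eq:thin} holds.
\end{proof}

\begin{remark}
  A drift cannot be added to \eqref{eq:domain} in general. Gassiat~\cite{Gassiat} shows that a planar equation with linear noise coefficient and constant outward drift almost surely has infinitely many solutions for every $H<1/2$. He also conjectures uniqueness for scalar signals without drift. For $d=1$, Theorem~\ref{thm:degenerate} gives this for fractional Brownian motion with $H\in(1/3,1/2]$ under {\rm(H)}. Our argument does not cover $H\leq1/3$, because it needs the dimension $1-H$ of the level sets to be smaller than $2H$.
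\end{remark}

\end{document}
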